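\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\supp}{supp}

\title{The Word Problem for Free Distributive Markov Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Distributive Markov categories axiomatize first-order probabilistic programs with case analysis.
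Their laws allow independent samples to be reordered and unused samples to be dropped.
Free Markov categories without coproducts have a known combinatorial description.
With coproducts, a derivation may introduce any number of auxiliary samples, and programs that agree in every probabilistic model need not be provably equal.
We show that the word problem is nevertheless decidable, in elementary time, for every finite signature of random and deterministic generators that each have at least one outcome.
We evaluate programs on finite tables of samples, and prove that two programs are equal precisely when their values differ by a \emph{coherent} rearrangement of tables of an explicit size.
As a special case we obtain, for each finite type, a polynomial-time solution of the word problem for free modes.
\end{abstract}

\section{Introduction}

\citet{ackerman} introduce \emph{distributive Markov categories} as a setting for equational reasoning about probabilistic programs with sum types.
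These are the Markov categories of \citet{fritz} equipped with finite coproducts, such that the tensor distributes over coproducts and the injections are deterministic.

The word problem for the free such category asks whether an equation
\[ \Gamma \vdash t \approx t' : P \]
between programs follows from the general laws, with nothing assumed about the primitive operations.

There are two obstacles.
First, the law that drops an unused sample can be read backwards.
The new sample can then be moved and inspected, so there is no evident bound on a search for derivations.
Second, probability does not separate inequivalent programs.
Let $f(x,y,z)$ choose among its arguments by rolling a three-sided die, and consider
\begin{equation}\label{eq:sz}
f\bigl(f(x_{11},x_{12},x_{13}),\,f(x_{21},x_{22},x_{23}),\,f(x_{31},x_{32},x_{33})\bigr).
\end{equation}
Interchanging $x_{12}$ and $x_{21}$ preserves the distribution of the result, whatever the bias of the die.
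By a theorem of \citet{stronkowski}, this equality does not follow from the laws.

We regard a program as a function of a \emph{world}: a table holding $n$ samples for each possible call.
The laws then amount to \emph{moves}, which swap two samples under a condition that inspects neither sample nor anything computed from them.
Our task is to determine what sequences of moves can achieve, and to bound $n$.

\subsection{Contributions}
Our main result, theorem~\ref{thm:main}, solves the word problem for free distributive Markov categories.
Generators may have any number of inputs, may return sums of products of sorts, and may be declared deterministic.
The only restriction is that no generator has the empty sum as its codomain.
To our knowledge, no decision procedure was previously known.

The proof isolates a finite condition, coherence, that all sequences of moves satisfy.
We show that every coherent transformation can be simulated by moves once spare samples are added (theorem~\ref{thm:gen}), and that the existence of a coherent transformation descends from large $n$ to an explicit $n$ (theorem~\ref{thm:desc}).
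We deduce computable canonical forms (corollary~\ref{cor:nf}) and a complete set of invariants for free modes (theorem~\ref{thm:modes}).

\subsection{Related Work}
The problem belongs both to categorical logic and to universal algebra, and our methods are combinatorial.
We discuss these in turn.

\subsubsection{Free Categories}
The closest result is that of \citet{fritzliang}, who describe free Markov categories by cospans of labelled hypergraphs.
They do not treat coproducts.
\citet{ackerman} construct a generic distributive Markov category for one interface, that of random graphs, and relate its probabilistic quotients to graphons.
\citet{piedeleu} axiomatize semantic equivalence of Boolean programs whose coins have specified biases.
Our generators are uninterpreted and may produce values of abstract sorts.

Without effects, equality in the presence of sums is decidable even at higher types \citep{adhs,scherer}.
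There a repeated test always has the same outcome, so each test need be made only once.
This fails for random generators.
From that literature we take the method of evaluation followed by read-back, which originates with \citet{bs}.

\subsubsection{Modes}
When there are no sorts and all generators are random, our calculus is the equational theory of \emph{modes}: idempotent algebras whose operations all commute.
Modes with one binary operation embed into semimodules over commutative semirings \citep{jk}.
\citet{stronkowski} gives a description of the equational theory of modes and uses it to show that such embeddings fail for larger arities.
\citet{kprs} find a broad class of counterexamples among differential modes.
The second invariant of theorem~\ref{thm:modes} records the same kind of information as differential modes do; that theorem shows that no further invariant is needed.

\subsubsection{Combinatorial Methods}
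Producing three-cycles as commutators is a classical technique \citep{dm}.
It is applied to controlled swaps in reversible computing by, among others, \citet{bks}.
Our supports are a finite version of those of \citet{gp}.
The descent argument combines the theorem of \citet{lovasz} with polynomiality of homomorphism counts, as studied by \citet{gno}.

\subsection{Organization}
Section~\ref{sec:worlds} introduces worlds and moves.
Section~\ref{sec:coh} defines coherence and proves the two combinatorial theorems.
Section~\ref{sec:syntax} presents the syntax, and section~\ref{sec:sem} relates it to moves.
Section~\ref{sec:app} gives the decision procedure and its consequences, and section~\ref{sec:concl} concludes.

\section{Worlds and Moves}\label{sec:worlds}

\subsection{Events}

\begin{definition}[Signature]
Fix a finite set of sorts.
A \emph{type} is a finite list $(B_1\mid\dots\mid B_m)$ of finite lists of sorts, read as a sum of products.
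A \emph{signature} is a finite set of generators $f:A\to(B_1\mid\dots\mid B_m)$, where $A$ is a list of sorts and $m\ge1$.
The numbers $1,\dots,m$ are the \emph{outcomes} of $f$.
Each generator is either \emph{random} or \emph{deterministic}.
\end{definition}

Fix a signature, a context $\Gamma$ of sorted variables, a type $P$, and a depth bound $D\ge1$.
Put $\kappa=1+r+\dots+r^{D-1}$, where $r\ge1$ bounds the number of inputs of a generator.
We write $[n]=\{1,\dots,n\}$.

\begin{definition}[Events]
\emph{Wires} and \emph{events} of \emph{level} $n$ are generated as follows.
\begin{itemize}
\item Each variable of $\Gamma$ is a wire.
\item If $\bar w$ are wires of the input sorts of $f$, then $f(\bar w)_i$ is an event.
Its \emph{index} $i$ ranges over $[n]$ if $f$ is random, and is $1$ otherwise.
\item For such an event $e$, an outcome $j$ of $f$, and a position $l$ in $B_j$, there is a wire $(e,j,l)$ of the corresponding sort.
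\end{itemize}
The \emph{ancestors} of $e$ are the events occurring in it, including $e$.
Its \emph{depth} is the nesting depth of generators in it.
Let $E_n$ be the finite set of events of depth at most $D$, and $V_n\subseteq E_n$ the set of random ones.
\end{definition}

Write $\dn e$ for the set of random ancestors of $e\in E_n$, so that $|\dn e|\le\kappa$.
A \emph{stem} is a set $K\subseteq V_n$ such that $\dn a\subseteq K$ for all $a\in K$.
We put
\[ \up a=\{e : a\in\dn e\},\qquad \up K=\{e: K\subseteq\dn e\}. \]
Thus $\up K$ is the \emph{intersection} of the sets $\up a$ for $a\in K$.
It is empty when $|K|>\kappa$, and $\up\emptyset=E_n$.
The random events $f(\bar w)_1,\dots,f(\bar w)_n$ form a class of \emph{siblings}.

\subsection{Symmetries}

\begin{definition}[Symmetry]
A \emph{partial symmetry} is an injection $g$ into $E_n$, defined on a subset closed under ancestors, that sends each $f(\bar w)_i$ to some $f(g\bar w)_{i'}$.
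Here $g$ fixes variables and sends $(e,j,l)$ to $(ge,j,l)$.
The total ones are the \emph{symmetries}, and form a group $G_n$.
We write $\Fix(K)$ for the pointwise stabilizer of a stem $K$.
\end{definition}

A symmetry amounts to a choice of one permutation of $[n]$ for each class of siblings.
It fixes $e$ whenever it fixes $\dn e$ pointwise.

For distinct siblings $a$ and $b$, the \emph{swap} $\sigma=(a\ b)$ transposes their indices and uses the identity permutation in every other class.
It is an involution that fixes all events outside its \emph{region} $R(\sigma)=\up a\cup\up b$.
It \emph{avoids} $K$ when $a,b\notin K$.
For three distinct siblings,
\begin{equation}\label{eq:three}
(a\ b)=(a\ c)(b\ c)(a\ c).
\end{equation}

\begin{lemma}\label{lem:sym}
Let $K$ be a stem and $e$ an event.
\begin{enumerate}
\item Every partial symmetry extends to a symmetry.
\item $\Fix(K)$ is generated by the swaps that avoid $K$.
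\item If $Z\subseteq V_n\setminus K$ and $n\ge|K|+|Z|+\kappa$, then $\dn(ge)\cap Z=\emptyset$ for some $g\in\Fix(K)$.
\item If $g$ fixes $\dn e\cap K$ pointwise and $\dn(ge)\cap K=\dn e\cap K$, then $ge\in\Fix(K)\,e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend the partial injection of indices in each class to a permutation.

For (2), let $a$ have least depth among the events moved by $g\in\Fix(K)$.
Then $a$ and $ga$ are siblings outside $K$.
The symmetry $(a\ \,ga)\,g$ moves fewer events of that depth and none of smaller depth.
Iterate.

For (3), fix $K$, give the members of $\dn e\setminus K$ distinct indices not used by members of $K\cup Z$, and apply (1).

For (4), the hypotheses ensure that $g$ on the ancestors of $e$, together with the identity on the ancestors of members of $K$, is a well-defined injection.
Apply (1).
\end{proof}

\subsection{Transformations}

\begin{definition}[Worlds and Behaviours]
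A \emph{world} $\omega\in\Omega_n$ assigns an outcome to every event in $E_n$.
Symmetries act on worlds by $(g\omega)(ge)=\omega(e)$.
An \emph{output} is a pair $(j,\bar w)$, where $\bar w$ is a list of variables and wires of events in $E_n$ matching the $j$th summand of $P$.
A \emph{behaviour} is a function from $\Omega_n$ to outputs.
\end{definition}

\begin{definition}[Transformation]
A \emph{transformation} $h$ assigns to each world a symmetry $h_\omega$, its \emph{value} at $\omega$, such that $\omega\mapsto h\omega:=h_\omega\omega$ is a bijection.
It is \emph{trivial} at $\omega$ when $h_\omega=1$.
Transformations form a group, namely that of the permutations $(\omega,g)\mapsto(h\omega,h_\omega g)$ of $\Omega_n\times G_n$.
They act on behaviours by
\[ (h\varphi)(h\omega)=h_\omega\,\varphi(\omega). \]
We regard symmetries as constant transformations.
\end{definition}

\begin{definition}[Move]
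For a swap $\sigma$, a \emph{$\sigma$-fibre} is an equivalence class of worlds under agreement outside $R(\sigma)$.
A \emph{move} has value $\sigma$ on some union of $\sigma$-fibres and is trivial elsewhere.
The moves generate a group $H_n$.
\end{definition}

\begin{construction}[Inflation]
Let $n\le n'$.
A symmetry of level $n$ \emph{inflates} to level $n'$ by leaving the indices of all new events unchanged.
Behaviours and transformations inflate by first restricting their argument to $E_n$.
Inflation respects products and actions, and sends moves to moves.
We leave it implicit in the notation.
\end{construction}

\section{Coherent Transformations}\label{sec:coh}

A move that displaces a sample cannot inspect what depends on it.
Certain sets of worlds therefore always travel together.
We describe these sets and show that they are the only obstruction.

\subsection{Blocks}

\begin{definition}[Coherence]
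A stem $K$ \emph{supports} a world that is fixed by $\Fix(K)$.
A \emph{block} is a pair $(K,X)$, where $X$ is the set of all worlds agreeing outside $\up K$ with some given world supported by the stem $K$.
A transformation $h$ is \emph{coherent} when, for every block $(K,X)$, the symmetries $h_\omega$ for $\omega\in X$ all agree on $K$.
\end{definition}

Only blocks with $|K|\le\kappa$ impose a condition, as the others contain a single world.

\begin{lemma}\label{lem:coh}
Coherent transformations form a group that contains $H_n$ and permutes the blocks.
Inflation preserves coherence.
\end{lemma}
\begin{proof}
Let $(K,X)$ be a block, and let $g$ be a value on $X$ of a coherent $h$.
All such values lie in $g\,\Fix(K)$, and $\Fix(K)$ preserves $X$.
So $hX\subseteq gX$, with equality by counting.
Thus $h$ sends $(K,X)$ to the block $(gK,gX)$.
It follows that coherent transformations are closed under products, and by finiteness they form a group.

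If $\sigma$ avoids $K$, then it fixes $K$ pointwise.
Otherwise $\up K\subseteq R(\sigma)$, so $X$ lies in one $\sigma$-fibre.
Hence moves are coherent.

Finally, let $(K,X)$ have level $n'\ge n$.
If $K\subseteq V_n$, the restrictions to $E_n$ of the members of $X$ lie in one block with stem $K$.
Otherwise $\up K$ misses $E_n$, and the restrictions coincide.
\end{proof}

\subsection{Supports and Cells}

Put $m=\kappa+3$ and $M=2\kappa(2\kappa+1)m$.
Until the end of section~\ref{sec:gen} we assume $n\ge10M$.
This leaves room for all uses of lemma~\ref{lem:sym}(3) and all choices of \emph{fresh} siblings, that is, siblings with indices not yet in use.

If stems $K$ and $K'$ of size at most $M$ support $\omega$, then so does $K\cap K'$.
Indeed, if $(a\ b)$ avoids $K\cap K'$ and $c$ is fresh, each factor in \eqref{eq:three} avoids $K$ or $K'$.

\begin{definition}[Rank]
If $\omega$ has a support of size at most $M$, then $\supp\omega$ is the least such support, and its size is the \emph{rank} of $\omega$.
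Otherwise $\supp\omega=V_n$ and the rank is $M+1$.
\end{definition}

Symmetries preserve rank, and restriction to a lower level does not increase it.

\begin{lemma}[Erasure]\label{lem:erase}
Let $\omega$ have rank at most $M$, and let $Z\subseteq V_n$ have size at most $M$.
There is a unique world $\omega^Z$ of rank at most $M$ that agrees with $\omega$ outside $\bigcup_{c\in Z}\up c$ and has support disjoint from $Z$.
Moreover, $\supp\omega^Z\subseteq\supp\omega$.
\end{lemma}
\begin{proof}
Let $S=\supp\omega$ and $K=S\setminus\bigcup_{c\in Z}\up c$.
Put $\omega^Z(e)=\omega(ge)$, where $g\in\Fix(K)$ is such that $\dn(ge)$ misses $Z$.
Then $\dn(ge)\cap S=\dn e\cap K$, so by lemma~\ref{lem:sym}(4) all choices of $ge$ lie in one $\Fix(S)$-orbit.
Hence $\omega^Z$ is well defined, is supported by $K$, and agrees with $\omega$ where required.

Given two candidates, lemma~\ref{lem:sym}(3) moves any event out of $\bigcup_{c\in Z}\up c$ while fixing both supports.
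So they are equal.
\end{proof}

By uniqueness, $(\omega^Z)^{Z'}=\omega^{Z\cup Z'}$ and $g(\omega^Z)=(g\omega)^{gZ}$.
Also, two worlds of rank at most $M$ agree outside $\bigcup_{c\in Z}\up c$ precisely when their erasures at $Z$ are equal.
We drop the braces in superscripts.

\begin{definition}[Cell]
A world $\omega$ of rank $k$ determines the block $(S,X)$ with $S=\supp\omega$ and $\omega\in X$.
This block is a \emph{cell of rank $k$}, \emph{represented} by $\omega$, when it contains no world of smaller rank.
\end{definition}

The cells of rank $M+1$ are the single worlds of that rank.

\begin{lemma}\label{lem:cell}
Let $\omega$ represent a cell $(S,X)$ of rank $1\le k\le M$, and put $S_b=\supp\omega^b$ for $b\in S$.
\begin{enumerate}
\item Every $c\in S$ belongs to some $S_b$.
\item $S=S_a\cup S_b$ for two distinct elements $a,b$ of $S$ that are maximal in the ancestor order.
\item Let $(K,X')$ be a block that meets $X$, with $|K|\le M$.
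Then either $S\subseteq K$ and $X'\subseteq X$, or $K\subsetneq S$ and $X\subseteq X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe that
\begin{equation}\label{eq:er}
c\in S\setminus S_b \quad\Longrightarrow\quad \omega^b=(\omega^c)^b \ \text{ and }\ S_b\subseteq S_c .
\end{equation}

(1) If $c$ belongs to no $S_b$, then $\omega$ and $\omega^c$ agree outside each $\up b$, and hence outside $\up S$.
So $\omega^c$ is a member of $X$ of smaller rank, which is impossible.

(2) Choose $a$ with $S_a$ maximal under inclusion, and $b$ with $a\in S_b$.
An element $c\in S\setminus(S_a\cup S_b)$ would give $S_c\supseteq S_a\cup\{a\}$, contradicting maximality.
So $S=S_a\cup S_b$.
The stem $S_a$ misses $\up a$, so by \eqref{eq:er} we may replace $a$ by a maximal element of $S$ above it, and likewise $b$.
The two are distinct because $a\notin S_a$.

(3) It suffices to show that $K$ and $S$ are comparable.
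Suppose that $c\in S\setminus K$ and $c'\in K\setminus S$, and let $\beta\in X'$ be supported by $K$.
The worlds $\omega$ and $\beta$ agree outside $\up S\cup\up K$.
So $\omega^b=\omega^{b,c'}=\beta^{b,c'}$ for every $b\in S$.
Every $S_b$ therefore lies in $K$ and misses $c$, contradicting (1).
\end{proof}

In particular, distinct cells of equal rank are disjoint.

\subsection{Three-Cycles}

We need two facts about permutations.
The first is checked by following each point.

\begin{lemma}\label{lem:comm}
Let permutations $u$ and $v$ fix all points outside sets $U$ and $U'$ respectively, and put $F=U\cap U'$.
If $uF$ and $vF$ are both disjoint from $F$, then $uvu^{-1}v^{-1}$ is the product of the disjoint cycles $(x\ \,ux\ \,vx)$ for $x\in F$.
\end{lemma}

We apply it to transformations through their action on $\Omega_n\times G_n$.

For the second, let a group $\Lambda$ act freely on a finite set $Y$, and call its orbits \emph{columns}.
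Let $W$ be the group of permutations of $Y$ commuting with $\Lambda$.
For $x,y,z$ in distinct columns, the \emph{three-cycle} $(x\ y\ z)\in W$ cycles these points and fixes all other columns pointwise.

\begin{lemma}\label{lem:wreath}
Suppose that there are at least five columns.
If $Q\le W$ is generated by three-cycles and is transitive on $Y$, then $Q$ contains the commutator subgroup of $W$.
\end{lemma}
\begin{proof}
A transitive group generated by ordinary three-cycles is alternating.
So $Q$ induces the alternating group on columns, and any three columns carry a three-cycle in $Q$.

Call $x$ and $y$ \emph{linked} if $(x\ y\ z)\in Q$ for some $z$.
This relation is symmetric.
By conjugating with a three-cycle that misses the columns of $x$ and $y$, we can place $z$ in any third column.
Suppose that $x,y,z$ lie in distinct columns and that $y$ is linked to both $x$ and $z$.
Choose $(x\ y\ u)$ and $(y\ z\ v)$ in $Q$ with $u$ and $v$ in two further columns.
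They generate the alternating group on these five points, so $(x\ y\ z)\in Q$.
In particular, $x$ and $z$ are linked.

Fix $x$, and let $L$ be the set of points linked to it.
Let $L'$ consist of $L$ and the points in the column of $x$ that are linked to a member of $L$.
We claim that $L'$ is closed under links.
For links from $L$ this follows from the previous paragraph.
So let $x'$ in the column of $x$ be linked to $y\in L$ and to $z$.
If $z$ is outside the column of $y$, then $z$ is linked to $y$, and hence to $x$.
Otherwise, take $y'$ linked to $x'$ in a third column.
Then $y'\in L$ by the case just treated, and we use $y'$ in place of $y$.

By transitivity $L'=Y$.
Hence any two points in distinct columns are linked, and $Q$ contains all three-cycles.
These generate a normal subgroup of $W$, which is the wreath product of $\Lambda$ with a symmetric group.
In the quotient, the copies of $\Lambda$ at different columns are identified.
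Their common image is therefore abelian and commutes with the image of a transposition.
So the quotient is abelian.
\end{proof}

Now fix $1\le k\le M+1$.
Let $H^{(k)}$ be the normal subgroup of $H_n$ whose elements are trivial at all worlds of rank less than $k$.

A \emph{framed cell} is a cell of rank $k$ with an enumeration of its stem.
Re-enumeration is a free action whose columns are the cells.
A coherent transformation acts on a framed cell through its value at any world of that cell, and this commutes with re-enumeration.
Let $Q$ be the group generated by those three-cycles of framed cells that are induced by elements of $H^{(k)}$.
The action of $H_n$ normalizes $Q$.

\begin{lemma}\label{lem:seed}
The $Q$-orbit of every cell of rank $k$ contains at least five cells.
\end{lemma}
\begin{proof}
Let $\omega$ represent the cell $(S,X)$.

\emph{The case $k=M+1$.}
We choose swaps $\tau_i$ and events $e_i$, for $1\le i\le(2\kappa+1)m$, such that $\omega(e_i)\ne\omega(\tau_ie_i)$ and $\tau_i$ avoids $T_j=\dn e_j\cup\dn(\tau_je_j)$ for all $j<i$.
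This is possible because no stem of size at most $M$ supports $\omega$.

The set $T_i$ contains the pair swapped by $\tau_i$, so these pairs are disjoint, and $T_i$ meets at most $2\kappa$ earlier pairs.
Greedy colouring with $2\kappa+1$ colours gives $m$ indices, renumbered $1,\dots,m$, such that $e_i,\tau_ie_i\notin R(\tau_j)$ whenever $i\ne j$.

Let $\mu_j$ be the move on the single $\tau_j$-fibre through $\omega$, and let $F_j$ be the intersection of the first $j$ of these fibres.
For $2\le j$ and $i\le j$, every world in $F_j$ agrees with $\omega$ at $e_i$ and $\tau_ie_i$.
So every world in $\tau_iF_j$ differs from $\omega$ at $e_i$, and lies outside the $\tau_l$-fibre through $\omega$ for each $l\ne i$.

Put $u_1=\mu_1$ and $u_j=u_{j-1}\mu_ju_{j-1}^{-1}\mu_j^{-1}$.
By lemma~\ref{lem:comm} and induction, $u_j$ for $j\ge2$ has order three, cycles $F_j$, $\tau_1F_j$, and $\tau_jF_j$, and is trivial elsewhere.
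As $m>\kappa$, no event lies in all $m$ regions, so $F_m=\{\omega\}$.
Thus $u_m\in H^{(k)}$ induces a three-cycle on $\omega$, $\tau_1\omega$, and $\tau_m\omega$.
Reordering the swaps shows that the orbit contains the distinct worlds $\omega,\tau_1\omega,\dots,\tau_m\omega$.

\emph{The case $k\le M$.}
Take $a$ and $b$ from lemma~\ref{lem:cell}(2).
Choose fresh siblings $a_1,a_2$ of $a$ and $b_1,b_2$ of $b$, and put
\[ \sigma_i=(a\ a_i),\qquad \tau_j=(b\ b_j),\qquad I=\{1,\sigma_1,\sigma_2,\tau_1,\tau_2\}. \]
Let $F$ be the intersection of the $\sigma_i$-fibre and the $\tau_j$-fibre through $\omega$.
A world in $F$ of rank at most $M$ has $\omega^a$ and $\omega^b$ among its erasures, so its support contains $S_a\cup S_b=S$.
The worlds in $F$ of rank at most $k$ therefore form the set
\[ F_0=\{\omega' : \supp\omega'=S,\ \omega'^a=\omega^a,\ \omega'^b=\omega^b\}, \]
which does not depend on $i$ and $j$.

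Since $\sigma_i$ preserves $R(\sigma_i)\cap R(\tau_j)$, the set $\sigma_iF$ is equal to $F$ or disjoint from it.
It is disjoint, because $a\notin\supp(\sigma_i\omega)$.
The same holds for $\tau_jF$.
By lemma~\ref{lem:comm}, the commutator of the moves on the two fibres cycles $F$, $\sigma_iF$, and $\tau_jF$, and so lies in $H^{(k)}$.

Frame all cells with stem $S$ by one enumeration of $S$.
The \emph{row} of such a framed cell $x$ is $(\gamma x)_{\gamma\in I}$; its five members have distinct stems.
Call a set $\mathcal C$ of cells represented in $F_0$ \emph{good} if $H^{(k)}$ induces each element of $\Alt(I)$, acting simultaneously on the rows of $\mathcal C$ and trivially on all other framed cells.
The cycles $(1\ \sigma_i\ \tau_j)$ generate $\Alt(I)$, so the set of all cells represented in $F_0$ is good.
It remains to shrink it to $\{X\}$.

Let $\mathcal C$ be good and contain $X$, and let $\omega'\in F_0$ represent another member.
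Then $\omega$ and $\omega'$ differ outside $\up S$, so $\omega^c\ne\omega'^c$ for some maximal $c\in S$.
Necessarily $c\ne a,b$.
Let $\rho=(c\ c')$ with $c'$ fresh; the members of $I$ fix $c$ and $c'$.
Let $\mu$ be the move on the $\rho$-fibres through the five worlds $\gamma'\omega'$, for $\gamma'\in I$.

For $\omega''\in F_0$ and $\gamma\in I$, the move $\mu$ is nontrivial at $\gamma\omega''$ precisely when $\gamma\,\omega''^c=\gamma'\omega'^c$ for some $\gamma'\in I$.
If $\gamma\ne\gamma'$, the support of this common world lies in $\gamma S\cap\gamma'S$, so both $\gamma$ and $\gamma'$ fix it.
The condition is therefore equivalent to $\omega''^c=\omega'^c$, independently of $\gamma$.

Thus $\mu$ fixes some rows, including that of $\omega$.
It sends the other rows, including that of $\omega'$, to cells whose stems contain $c'$.
Conjugating by $\mu$ gives a second copy of $\Alt(I)$.
Commutators between the two copies act only on the rows fixed by $\mu$.
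Since $\Alt(I)$ is perfect, these rows form a smaller good set containing $X$.
\end{proof}

\begin{lemma}[Orbits]\label{lem:orbit}
Let $Y$ be a $Q$-orbit of framed cells, $\mathcal K$ its set of underlying cells, and $U$ their union.
There is a stem $A$, with $|A|\le\kappa$, such that:
\begin{enumerate}
\item $Y$ is an orbit of $\Fix(A)$;
\item a coherent transformation that is trivial below rank $k$ takes values in $\Fix(A)$ on $U$; and
\item a transformation is coherent if it is trivial outside $U$ and has a constant value in $\Fix(A)$ on each cell of $\mathcal K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the intersection of the sets $\dn e$, over all events $e$ at which two worlds of $U$ differ.
Such events exist by lemma~\ref{lem:seed}.

We first show that $\sigma Y=Y$ for every swap $\sigma=(c\ c')$ avoiding $A$.
Suppose that $U$ meets more than one $\sigma$-fibre.
Given $y\in Y$, let $\mu$ be the move on a single fibre that meets the cell of $y$.
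Then $\mu y=\sigma y$.
Also $\mu$ is trivial somewhere on $U$, so it fixes a member of $Y$.
As $\mu$ permutes the $Q$-orbits, $\sigma y\in Y$.

In general, choose events $e\notin\up c$ and $e'\notin\up c'$ at which $U$ is not constant, and a third sibling $c''\notin\dn e\cup\dn e'$.
The preceding case applies to $(c\ c'')$ and $(c'\ c'')$, and \eqref{eq:three} gives $\sigma Y=Y$.

So $\Fix(A)$ preserves $Y$ and $U$.
The worlds of $U$ agree outside $\up A$.
Extending their common part by the outcome $1$ on $\up A$ gives a world $\beta$ supported by $A$.
Hence $U$ and $\beta$ lie in one block with stem $A$.
Moreover $|A|<k$: this is clear for $k=M+1$, and otherwise follows from lemma~\ref{lem:cell}(3), since the block contains several cells.
So $\beta$ has rank less than $k$, and coherence gives (2).
Applying (2) to $H^{(k)}$ shows that $\Fix(A)$ is transitive on $Y$, which gives (1).

For (3), let $(K,X')$ be a block with $|K|\le\kappa$ that meets a cell of $\mathcal K$ without lying inside it.
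Then $X'$ contains that cell and $|K|<k$, by lemma~\ref{lem:cell}(3) or, for $k=M+1$, trivially.
So $X'$ contains a world of rank less than $k$, and $H^{(k)}$ preserves $X'$.
Hence $U\subseteq X'$, and so $K\subseteq A$.
All values of the given transformation therefore fix $K$ pointwise.
On every other block the transformation is constant.
\end{proof}

\subsection{Generation}\label{sec:gen}

\begin{theorem}[Generation]\label{thm:gen}
Let $\varphi$ and $\psi$ be behaviours of any level such that $h\varphi=\psi$ for a coherent $h$.
Then $\psi\in H_n\varphi$ for some level $n$.
\end{theorem}
\begin{proof}
We prove the following for $k=0,\dots,M+2$: at some level $n\ge10M$ there is a coherent $h$, trivial below rank $k$, with $h\varphi\in H_n\psi$.
The case $k=0$ follows by inflation, and the case $k=M+2$ is the theorem.

Assume the statement for $k\le M+1$ at level $n$, and inflate to level $3n$, where it still holds.
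All values of $h$ are now inflations of members of $G_n$.
Call a symmetry \emph{invisible} if it fixes $E_n$ pointwise.
Such a symmetry $g$ satisfies $\varphi(g\omega)=\varphi(\omega)=g\varphi(\omega)$.
So every transformation with invisible values fixes $\varphi$.

\emph{Step 1: fixing the framed cells of rank $k$.}
For $k=0$ there is nothing to do.
Otherwise, for each $Q$-orbit $\mathcal K$ of cells, choose an orbit $Y$ of framed cells over it, and take $U$ and $A$ from lemma~\ref{lem:orbit}.
Let $h'$ be trivial outside $U$ and, on each cell of $\mathcal K$, be constantly one of the values of $h$ there.
Then $h'$ acts on $Y$ as $h$ does.

Choose $\pi\in\Fix(A)$ that gives every member of $V_n\setminus A$ an index greater than $n$.
This can be done separately in each class of siblings.
Each value of $h'$ is inflated and fixes $A$, so it is a product of swaps $(c\ c')$ with $c,c'\in V_n\setminus A$.
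The conjugate $\pi(c\ c')\pi^{-1}$ fixes all events outside $\up(\pi c)\cup\up(\pi c')$, and so is invisible.
Hence
\[ s_{\mathcal K}=\pi h'\pi^{-1} \]
fixes $\varphi$.
It is coherent by lemma~\ref{lem:orbit}(3).
It is trivial outside $U$, and therefore below rank $k$.

On $Y$, the transformation $hs_{\mathcal K}^{-1}$ acts as the commutator of $h'$ and $\pi$.
Apply lemma~\ref{lem:wreath}, with $\Lambda$ the group of re-enumerations that preserve $Y$.
Its columns correspond to the cells of $\mathcal K$, of which there are at least five.
So this commutator is a product of generators of $Q$ that move only cells of $\mathcal K$.

Let $s$ be the product of all the $s_{\mathcal K}$.
We obtain $q\in H^{(k)}$ such that $q^{-1}hs^{-1}$ fixes every framed cell of rank $k$.
Replace $h$ by this transformation; the inductive statement remains true.

\emph{Step 2: removing the remaining values.}
Let $\omega$ have rank $k$ and support $S$.
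Then $h_\omega\in\Fix(S)$.
If the block of $\omega$ is a cell, this is step 1.
Otherwise the block contains a world of smaller rank, and it follows from coherence.
For $k=M+1$ this already says $h_\omega=1$.

For $k\le M$, write $h_\omega$ as a product of swaps $(c\ c')$ avoiding $S$.
The fibre of such a swap through $\omega$ contains no other world $\omega'$ of rank at most $k$.
Indeed, $\omega'^{c,c'}=\omega$ gives $\supp\omega'\supseteq S$, hence $\supp\omega'=S$ and $\omega'=\omega$.
Composing $h$ with the moves on these fibres therefore cancels $h_\omega$ and changes no other value at rank at most $k$.
Doing so for each $\omega$ proves the statement for $k+1$.
\end{proof}

\subsection{Descent}

Put $N=4\kappa^2$.
We first extend worlds from level $N$ to all higher levels, in a way that respects blocks.

\begin{construction}[Majority Extension]
Let $n\ge N$ and $e\in E_n$.
Put $K_e=\dn e\cap V_N$ and $O(e)=E_N\cap\Fix(K_e)\,e$.
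By lemma~\ref{lem:sym}(1), the set $O(e)$ is nonempty, does not depend on $n$, and is one orbit of the pointwise stabilizer of $K_e$ in $G_N$.
For $\omega\in\Omega_N$, let $\widehat\omega(e)$ be the most frequent value of $\omega$ on $O(e)$, taking the least in case of a tie.
\end{construction}

\begin{lemma}\label{lem:hat}
The world $\widehat\omega$ extends $\omega$ and is supported by $V_N$, and $\widehat{\gamma\omega}=\gamma\widehat\omega$ for $\gamma\in G_N$.
If $(K,X)$ is a block of level $N$ with $|K|\le\kappa$, then the worlds $\widehat\omega$ for $\omega\in X$ lie in one block with stem $K$.
\end{lemma}
\begin{proof}
We have $O(e)=\{e\}$ for $e\in E_N$, $O(ge)=O(e)$ for $g\in\Fix(V_N)$, and $O(\gamma e)=\gamma O(e)$.
This proves the first sentence.

Let $\beta\in X$ be supported by $K$, and let $e\in E_n\setminus\up K$.
Call $e'\in O(e)$ \emph{generic} if $\dn e'\setminus K_e$ misses $K$.
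An event in $O(e)$ has at most $\kappa$ random ancestors outside $K_e$.
Each has an orbit of size at least $N-\kappa$ under the pointwise stabilizer of $K_e$ in $G_N$.
The proportion of members of $O(e)$ that are not generic is therefore at most $\kappa^2/(N-\kappa)<1/2$.

A generic $e'$ satisfies $\dn e'\cap K=\dn e\cap K$.
So it lies outside $\up K$ and, by lemma~\ref{lem:sym}(4), in $\Fix(K)\,e$.
By lemma~\ref{lem:sym}(1), $\beta$ is constant on $E_N\cap\Fix(K)\,e$.
This constant is $\widehat\omega(e)$ for every $\omega\in X$.
Outside $\up K$, the worlds $\widehat\omega$ thus coincide and are $\Fix(K)$-invariant.
Extending their common part by $1$ on $\up K$ gives the required world supported by $K$.
\end{proof}

We use the following theorem of \citet{lovasz}: two finite structures for a finite relational signature are isomorphic if every finite structure has equally many homomorphisms into each.

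\begin{theorem}[Descent]\label{thm:desc}
Let $\varphi$ and $\psi$ be behaviours of level $N$.
If they are related by a coherent transformation at infinitely many levels, then they are so related at level $N$.
\end{theorem}
\begin{proof}
For $n\ge N$ we define a structure $\mathfrak B_n(\varphi)$.
Its elements are the pairs $(\omega,\iota)$, where $\omega\in\Omega_N$ and $\iota:E_N\to E_n$ is a partial symmetry.
Write $\iota\widehat\omega$ for $g\widehat\omega$, where $g\in G_n$ extends $\iota$.
By lemma~\ref{lem:hat} this does not depend on $g$.
The relations are as follows, and their names do not depend on $n$:
\begin{enumerate}
\item for each $\gamma\in G_N$, the graph of $(\omega,\iota)\mapsto(\gamma^{-1}\omega,\iota\gamma)$;
\item for each block $(K,X)$ of level $N$ with $|K|\le\kappa$, the pairs $(\omega,\iota),(\omega',\iota')$ such that $\omega,\omega'\in X$ and $\iota|_K=\iota'|_K$;
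\item for each $\omega_0\in\Omega_N$, the predicate $\omega=\omega_0$; and
\item for each output $o$ of level $N$, the predicate $\varphi(\iota\widehat\omega)=\iota o$.
\end{enumerate}

A coherent $h$ of level $n$ with $h\varphi=\psi$ induces an isomorphism
\[ \mathfrak B_n(\varphi)\to\mathfrak B_n(\psi),\qquad (\omega,\iota)\mapsto(\omega,\ h_{\iota\widehat\omega}\circ\iota), \]
whose inverse is induced by $h^{-1}$.
It preserves (1) because related elements determine the same world $\iota\widehat\omega$.
It preserves (2) because, by lemma~\ref{lem:hat}, the worlds $\iota\widehat\omega$ and $\iota'\widehat{\omega'}$ lie in one block with stem $\iota K$.
Preservation of (3) is clear, and that of (4) is the equation $h\varphi=\psi$.

The structure $\mathfrak B_n(\varphi)$ is the induced substructure of $\mathfrak B_{n+1}(\varphi)$ on the pairs whose $\iota$ uses only indices in $[n]$.
A permutation of $[n]$ that fixes $[N]$ pointwise, applied in every class of siblings, is a symmetry fixing $\varphi$.
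So it induces an automorphism of $\mathfrak B_n(\varphi)$.
The number of homomorphisms from a finite structure $\mathfrak F$ to $\mathfrak B_n(\varphi)$ is therefore
\[ \sum_{j\le|\mathfrak F|\,|V_N|} c_j\binom{n-N}{j}, \]
where $c_j$ counts the homomorphisms whose indices above $N$ are exactly $N+1,\dots,N+j$.
This is a polynomial in $n$, valid for all $n\ge N$.
The polynomials for $\varphi$ and $\psi$ agree infinitely often, so they agree at $N$.
By Lov\'asz's theorem there is an isomorphism $\Phi:\mathfrak B_N(\varphi)\to\mathfrak B_N(\psi)$.

By (3) we may write $\Phi(\omega,1)=(\omega,h_\omega)$ with $h_\omega\in G_N$.
By (1), $\Phi$ permutes the orbits of $G_N$, and $(\omega,\iota)\mapsto\iota\omega$ identifies these orbits with worlds.
So $\omega\mapsto h_\omega\omega$ is a bijection.
By (2), the transformation $h$ is coherent.
By (4) with $o=\varphi(\omega)$, it satisfies $h\varphi=\psi$.
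\end{proof}

\section{Syntax}\label{sec:syntax}

We present programs as trees of calls, in the style of the parameterized algebraic theories of \citet{staton}.

\subsection{Terms and Conversion}

\begin{definition}[Terms]
Terms $\Gamma\vdash t:P$ are given, up to renaming of bound variables, by
\[ t ::= \ret_j(\bar x)\ \mid\ f(\bar x)\{\bar y_j.\,t_j\}_j . \]
The first form returns the variables $\bar x$ in the $j$th summand of $P$.
The second calls $f$ and, on outcome $j$, binds the results to $\bar y_j$ and continues with $t_j$.
The \emph{height} of a term is the largest number of calls on a branch.
\end{definition}

\begin{definition}[Conversion]
The relation $\approx$ is the least congruence containing the following laws.
\begin{align*}
f(\bar x)\{\bar y_j.\,t\}_j &\approx t \tag{Discard}\\
f(\bar x)\{\bar y_j.\,g(\bar z)\{\bar w_l.\,t_{jl}\}_l\}_j &\approx g(\bar z)\{\bar w_l.\,f(\bar x)\{\bar y_j.\,t_{jl}\}_j\}_l \tag{Exchange}\\
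f(\bar x)\{\bar y_j.\,f(\bar x)\{\bar w_l.\,t_{jl}\}_l\}_j &\approx f(\bar x)\{\bar y_j.\,t_{jj}[\bar y_j/\bar w_j]\}_j \tag{Copy}
\end{align*}
No displayed binder binds a variable of $\bar x$, of $\bar z$, or of the term $t$ in Discard.
In Copy, $f$ is deterministic.
\end{definition}

A term is \emph{reduced} if no branch calls a deterministic generator twice with the same arguments.

\begin{lemma}\label{lem:red}
Every term is convertible with a reduced term of no greater height.
\end{lemma}
\begin{proof}
Let $f$ be deterministic, and let $\bar x$ be in the context of a term $u$.
Obtain $u^j$ from $u$ by replacing every call $f(\bar x)$ with its $j$th branch and renaming the results to fresh variables $\bar y_j$.
Then $u\approx f(\bar x)\{\bar y_j.\,u^j\}_j$, by induction on $u$: use Discard at a leaf, Copy at a call $f(\bar x)$, and Exchange at any other call.
If $u$ begins with $f(\bar x)$ and repeats that call, the right-hand side is smaller than $u$ and no higher.
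Iterate on subterms.
\end{proof}

\subsection{Categorical Structure}

The following is a routine term-model construction; compare \citet[section~2]{ackerman}.

\begin{lemma}\label{lem:free}
Take types as objects and, as morphisms from $(A_1\mid\dots\mid A_l)$ to $P$, tuples of conversion classes of terms $A_i\vdash t_i:P$.
This is the free distributive Markov category on the signature, subject to the deterministic generators being deterministic morphisms.
\end{lemma}
\begin{proof}
Composition grafts terms at leaves.
It respects conversion because the laws are stable under grafting and under substitution of variables.
Coproducts concatenate types.
The tensor multiplies out sums of products, and on terms it runs the first and then the second.

By induction, Discard and Exchange extend from generators to arbitrary terms.
The former makes the unit terminal.
The latter makes the tensor bifunctorial and the symmetry natural.
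All structural morphisms are tuples of $\ret$ terms.
Such tuples form the free distributive category on the sorts, so the structural morphisms satisfy the required axioms.
The law Copy says that $f$ commutes with copying.

Conversely, in any distributive Markov category, interpret a call by copying the context, applying the generator, distributing, and copairing the branches.
Terminality, bifunctoriality, and determinism validate the three laws.
The interpretation preserves the structure, and it is forced because each term decomposes in this way.
\end{proof}

These operations are effective, so the word problem reduces to deciding $\approx$.

\section{Semantics of the Syntax}\label{sec:sem}

\subsection{Evaluation}

\begin{construction}[Evaluation]
Let $t$ have height at most $D$.
A \emph{labelling} gives each random call of $t$ an index in $[n]$, with no repetition along a branch.
Working from the root, each call then denotes an event $e$, and the variables bound in its $j$th branch denote the wires $(e,j,l)$.
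A world $\omega$ selects a leaf, by following the branch $\omega(e)$ at each call, and hence an output.
This defines a behaviour.
For $n\ge D$, we write $\sem t$ for the behaviour obtained when the $i$th call on each branch, if random, has label $i$.
It is compatible with inflation.
\end{construction}

\begin{lemma}\label{lem:sound}
If $t\approx t'$ and both have height at most $D$, then $\sem{t'}\in H_n\sem t$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Fix a chain of single applications of the laws from $t$ to $t'$.
Assume first that all its terms have height at most $D$.

Change the label of one call to a label that occurs nowhere in the term.
Let $a$ and $a'$ be the old and new events denoted by that call, and put $\sigma=(a\ a')$.
The events of the preceding calls lie outside $R(\sigma)$, so the worlds that reach the call form a union of $\sigma$-fibres.
For such a world $\omega$, the new run in $\sigma\omega$ is the image under $\sigma$ of the old run in $\omega$.
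All other runs are unchanged.
So the two behaviours differ by a move.
For large $n$, any two labellings are connected by such changes, through a labelling that uses only new labels.

It remains to label the two sides of each step so that their behaviours coincide.
For Discard, label the copies of $t$ alike.
For Exchange, give all displayed calls of $f$ one label and all displayed calls of $g$ another.
For Copy, the displayed calls already denote the same event.

In general, apply this argument with a larger depth bound.
Then restrict to the worlds with outcome $1$ at all events deeper than $D$.
These form an invariant set, which we identify with $\Omega_n$.
The outputs of $\sem t$ involve only events of depth at most $D$, and moves preserve this property.
A move whose swap has depth at most $D$ restricts to a move, and any other move acts trivially.
\end{proof}

\subsection{Read-Back}

Let $p$ be a partial assignment of outcomes to $E_n$.
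A wire is \emph{live} in $p$ if it is a variable, or is $(e,j,l)$ with $p(e)=j$.
We call $p$ a \emph{state} if all arguments of all events in its domain are live.
An event outside the domain is \emph{ready} if all its arguments are live.

A behaviour $\varphi$ is \emph{admissible} if the wires of $\varphi(\omega)$ are always live in the largest state contained in $\omega$.
Each $\sem t$ is admissible, and transformations preserve admissibility.

\begin{construction}[Read-Back]
For an admissible $\varphi$ and a state $p$, we define a term $\rb_p(\varphi)$ that uses the live wires as variables.
If some event is ready, choose one, say $e=f(\bar w)_i$, and put
\[ \rb_p(\varphi)=f(\bar w)\bigl\{(e,j,l)_l.\ \rb_{p[e\mapsto j]}(\varphi)\bigr\}_j . \]
Otherwise return $\varphi(p^+)$, where $p^+$ extends $p$ by the outcome $1$.
Put $\rb(\varphi)=\rb_\emptyset(\varphi)$.
\end{construction}

\begin{lemma}\label{lem:rb}
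\hfill
\begin{enumerate}
\item Up to conversion, $\rb_p(\varphi)$ does not depend on the choices, and $\rb(\varphi)$ is unchanged by inflation.
\item $\rb(h\varphi)\approx\rb(\varphi)$ for $h\in H_n$.
\item $\rb\sem t\approx t$ for $t$ of height at most $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use induction on the number of unassigned events.
Of two ready events, each remains ready after the other is assigned, and Exchange relates the two orders.
For inflation, treat the old events first and remove the remaining calls by Discard.

(2) Let $h$ be a move with swap $\sigma$.
Choose ready events outside $R(\sigma)$ for as long as possible, and consider a state $p$ so reached.
The complement of $R(\sigma)$ is closed under ancestors, so all later events lie in $R(\sigma)$.
The worlds consulted at the leaves of $\rb_p$ therefore lie in one $\sigma$-fibre.
If $h$ is trivial there, then $\rb_p(h\varphi)=\rb_p(\varphi)$.
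Otherwise, compute $\rb_p(h\varphi)$ with the images under $\sigma$ of the choices made for $\rb_p(\varphi)$.
Since $\sigma$ fixes $p$ and its live wires, the two terms differ only in the names of bound variables.

(3) By (1), (2), and lemmas~\ref{lem:red} and~\ref{lem:sound}, we may assume that $t$ is reduced.
The path to a subterm $u$ then defines a state $p$, and a call at the root of $u$ denotes a ready event.
We show $\rb_p\sem t\approx u$ by induction on $u$, identifying variables with the wires they denote.
At a call, choose its event first.
At a leaf, $\sem t$ is constant on the extensions of $p$, and Discard applies.
\end{proof}

\section{Application: Deciding the Word Problem}\label{sec:app}

\subsection{Decidability and Canonical Forms}

\begin{theorem}[Decidability]\label{thm:main}
Let $\Gamma\vdash t,t':P$ have height at most $D$.
The following are equivalent:
\begin{enumerate}
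\item $t\approx t'$;
\item $\sem{t'}\in H_n\sem t$ for some $n$;
\item $\sem{t'}=h\sem t$ for a coherent transformation $h$ of level $N=4\kappa^2$.
\end{enumerate}
Hence the word problem for free distributive Markov categories is decidable in elementary time, uniformly in the signature.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:sound} and~\ref{lem:rb} show that (1) and (2) are equivalent.
If (2) holds, then it holds at all higher levels.
As $N\ge D$, lemma~\ref{lem:coh} and theorem~\ref{thm:desc} give (3).
Theorem~\ref{thm:gen} shows that (3) implies (2).

Condition (3) is finite.
The number $\kappa$ is at most exponential in the size of the input, and an event is a tree with at most $\kappa$ occurrences of generators.
So $|E_N|$ is at most doubly exponential, and $|\Omega_N|$ is at most triply exponential.
A transformation can therefore be guessed and checked in triply exponential time.
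The translation of morphism expressions into terms, by lemma~\ref{lem:free}, is also elementary.
\end{proof}

Fix a linear order on the behaviours of level $N$ and a rule for the choices in read-back.
Let $\mathsf{can}(t)$ be the read-back of the least behaviour $h\sem t$ with $h$ coherent.

\begin{corollary}[Canonical Forms]\label{cor:nf}
For terms of height at most $D$, we have $\mathsf{can}(t)\approx t$.
Moreover, $t\approx t'$ precisely when $\mathsf{can}(t)$ and $\mathsf{can}(t')$ are identical.
\end{corollary}
\begin{proof}
The first claim follows from theorem~\ref{thm:gen} and lemma~\ref{lem:rb}.
The second follows from the first and theorem~\ref{thm:main}.
\end{proof}

\subsection{Free Modes}

Suppose that there are no sorts and that all generators are random.
A generator is then an operation whose arity is its number of outcomes, and the leaves of a term are ordinary variables.
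Discard and Exchange are the idempotent and entropic laws, so $\approx$ is equality in the free mode.

We attach two invariants to a term $t$.
\begin{itemize}
\item Give the $j$th edge out of each $f$-node a commuting indeterminate $z_{f,j}$.
For a variable $x$, let $p_x(t)$ be the sum, over the leaves labelled $x$, of the product along the path to that leaf.
\item Let $\beta$ choose one argument position for each operation.
Let $t^\beta$ be the variable reached by following $\beta$ from the root.
At each node $f(t_1,\dots,t_l)$ on that path, record $(f;t_1^\beta,\dots,t_l^\beta)$, unless these $l$ variables are all equal.
Let $d_\beta(t)$ be the multiset of records.
\end{itemize}

\begin{theorem}[Free Modes]\label{thm:modes}
An identity $t=t'$ holds in all modes precisely when:
\begin{enumerate}
\item for each $x$, the integer polynomials $p_x(t)$ and $p_x(t')$ agree modulo the relations $\sum_jz_{f,j}=1$; and
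\item for each $\beta$, we have $d_\beta(t)=d_\beta(t')$.
\end{enumerate}
For a fixed finite set of operations of positive arity, this is decidable in polynomial time.
\end{theorem}
\begin{proof}
We unfold condition (3) of theorem~\ref{thm:main}.
The events are the $f_i$ for $i\in[N]$, and symmetries fix all outputs.
Identify each $\beta$ with the world that has outcome $\beta(f)$ at every $f_i$.
Apart from $(\emptyset,\Omega_N)$, the only blocks with more than one world have stem $\{f_i\}$ and consist of the worlds $\beta[f_i\mapsto j]$ as $j$ varies.

We claim that a coherent $h$ with $h\sem t=\sem{t'}$ exists precisely when:
\begin{enumerate}
\item[(a)] on each $G_N$-orbit, $\sem t$ and $\sem{t'}$ take each value equally often; and
\item[(b)] for each $\beta$ and $f$, the multiset of the $N$ functions $j\mapsto\sem t(\beta[f_i\mapsto j])$ equals the corresponding multiset for $t'$.
\end{enumerate}
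Condition (a) is clearly necessary, and (b) is witnessed by $h_\beta$.
Conversely, (b) supplies a symmetry for each $\beta$.
Use it at $\beta$ and at all worlds that differ from $\beta$ in one event.
These sets of worlds are $G_N$-invariant, and they are disjoint because $N\ge3$.
On the remaining orbits, use any matching supplied by (a).

Condition (a) says that the polynomials
\[ \sum_{\omega:\ \sem t(\omega)=x}\ \prod_{f,i}z_{f,\omega(f_i)} \]
are the same for $t$ and $t'$.
This polynomial is the homogenization of $p_x(t)$, by the factors $\sum_jz_{f,j}$, to degree $N$ in the indeterminates of each $f$.
So (a) is equivalent to (1).
It also gives $t^\beta=t'^\beta$, since $\{\beta\}$ is an orbit.

The function in (b) is constantly $t^\beta$ unless the $i$th node on the path of $\beta$ is some $f(t_1,\dots,t_l)$.
In that case it is $j\mapsto t_j^\beta$.
So, given (a), condition (b) is equivalent to (2).

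For fixed operations there are boundedly many $\beta$ and boundedly many indeterminates.
Condition (1) is checked by eliminating each $z_{f,1}$ and expanding.
\end{proof}

\subsection{Examples}

Let $s$ be the term \eqref{eq:sz}, and let $s'$ result from interchanging $x_{12}$ and $x_{21}$.

\begin{example}[An Underivable Equation]
The polynomials of $s$ and $s'$ agree.
For $\beta(f)=1$, however,
\begin{align*}
d_\beta(s)&=\{(f;x_{11},x_{21},x_{31}),\ (f;x_{11},x_{12},x_{13})\},\\
d_\beta(s')&=\{(f;x_{11},x_{12},x_{31}),\ (f;x_{11},x_{21},x_{13})\}.
\end{align*}
So $s\not\approx s'$, as shown by \citet{stronkowski}.
\end{example}

\begin{example}[The Same Equation in Context]
By contrast,
\[ f(y,f(s,y,y),y)\ \approx\ f(y,f(s',y,y),y). \]
The interchanged leaves now have addresses $2112$ and $2121$, which give the same monomial.
Each address differs from every constant address in at least two places, so neither leaf contributes to any $d_\beta$.
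\end{example}

\section{Conclusions}\label{sec:concl}

\subsection{Summary of Results}
We have identified equality in a free distributive Markov category with the existence of a coherent transformation between two finite behaviours.
This decides the word problem for generators that each have at least one outcome, and it yields canonical forms.
For modes, it shows that a term is determined by its distribution together with its responses to a single exceptional sample.

\subsection{Further Work}
We have not determined the exact complexity of the problem.

Our argument uses a default outcome for each generator, so it does not cover generators with empty codomain.

Finally, our calculus is first-order.
With function types and a commutative affine monad, the arguments of an event would themselves be programs up to conversion.
Whether coherence extends to decide that theory is left open.

\end{document}
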